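\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\DD}{\textsc{Defensive Domination}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pt}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\APX}{\mathsf{APX}}

\title{Defensive Domination in Interval Graphs is APX-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the defensive domination problem we are given a graph and an integer $k$. We seek a smallest set of defenders such that any $k$ attacked vertices can be matched to distinct defenders in their closed neighborhoods. Greedy algorithms solve the problem in proper interval graphs, and in all interval graphs if several defenders may share a vertex. The complexity of the original problem in interval graphs has remained open. We show that it is $\NP$-complete, and that it has no polynomial-time approximation scheme unless $\Pt=\NP$. This holds even if any two intervals are nested or disjoint. On the positive side, we give a polynomial-time $25$-approximation for all interval graphs, with $k$ part of the input. The natural linear relaxation has integrality gap $\Omega(k)$, and our algorithm rests on a new family of valid inequalities that reduces the gap to a constant.
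\end{abstract}

\section{Introduction}\label{sec:intro}

Domination is a basic model for placing resources in a network: every vertex should hold a resource or be adjacent to one. The model presumes that requests come one at a time. If several vertices need help at once and a resource can serve only one of them, a dominating set may be of little use. Farley and Proskurowski~\cite{FP04} introduced \emph{defensive domination} to capture this situation. Resources are placed first, an adversary then selects up to $k$ vertices, and each selected vertex must receive a resource of its own.

\paragraph{Defensive Domination.}
Let $G=(V,E)$ be a graph and $k$ a positive integer. An \emph{attack} is a set $A\subseteq V$ with $|A|\le k$. A set $D\subseteq V$ of \emph{defenders} is \emph{$k$-defensive} if, for every attack $A$, there is an injective map $f\colon A\to D$ such that $f(a)$ is equal or adjacent to $a$ for all $a\in A$.

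\medskip
\noindent\begin{tabularx}{\linewidth}{|l X}
\multicolumn{2}{@{}l}{\DD}\\
\textbf{Given:} & A graph $G=(V,E)$ and an integer $k$ with $1\le k\le |V|$.\\
\textbf{Task:} & Find a $k$-defensive set $D\subseteq V$ of minimum cardinality.
\end{tabularx}
\medskip

\noindent We write $\OPT$ for the minimum. The decision version asks whether $\OPT\le\ell$ for a given $\ell$.

In general graphs the decision version is $\Sigma_2^{\Pt}$-complete~\cite{CGK25}, and much of the literature concerns graph classes that are represented by intervals. Ekim, Farley, and Proskurowski~\cite{EFP20} solved the problem in threshold graphs and co-chain graphs. Together with Shalom, they then gave a greedy algorithm for proper interval graphs~\cite{EFPS23}. Chaplick, Gutowski, and Krawczyk~\cite{CGK25} extended the greedy approach to all interval graphs, but for the \emph{multiset} variant, in which a vertex may hold any number of defenders. They left open the complexity of the original problem in interval graphs, and the question was recorded again in~\cite{VET26}.

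As an example of what changes when each vertex holds at most one defender, take $k\geq 2$ and $k^2$ disjoint short intervals, together with $k-1$ long intervals that contain them all. In the multiset variant it suffices to put $k$ defenders on one long interval. A $k$-defensive \emph{set}, however, must contain all but $k-1$ of the short intervals. Otherwise the adversary attacks $k$ unselected short intervals and faces at most $k-1$ defenders. Thus, once the long intervals are used up, we have to select intervals nested inside them, and the adversary is free to attack around these.

\paragraph{The Covering Relaxation.}
By Hall's theorem, $D$ is $k$-defensive if and only if the closed neighborhood $N[A]$ of every attack $A$ contains at least $|A|$ defenders. This suggests the linear program
\begin{equation}\label{eq:lp}
\min\Big\{\sum_{v\in V}x_v \;\Big|\; x\in[0,1]^V,\ \sum_{v\in N[A]}x_v\ge |A| \text{ for all attacks } A\Big\}. \tag{LP}
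\end{equation}
In the example, giving value $1$ to the long intervals and $1/k$ to the short ones is feasible and costs $2k-1$, whereas $\OPT\ge k^2-k+1$. Hence neither the multiset variant nor~\eqref{eq:lp} is within a constant factor of the optimum.

\subsection{Our Contribution}

We resolve the open question and show that \DD{} in interval graphs is $\APX$-complete. Table~\ref{tab:results} places our results next to the known ones.

\begin{table}[ht]
\centering
\begin{tabular}{l|ll}
\toprule
 & multiset variant & \DD\\
\midrule
threshold graphs & polynomial~\cite{CGK25} & polynomial~\cite{EFP20}\\
proper interval graphs & polynomial~\cite{CGK25} & polynomial~\cite{EFPS23}\\
trivially perfect graphs & polynomial~\cite{CGK25} & $\APX$-hard (Theorem~\ref{thm:hard})\\
interval graphs & polynomial~\cite{CGK25} & $25$-approximable (Theorem~\ref{thm:approx})\\
\bottomrule
\end{tabular}
\caption{Results with $k$ part of the input. The last class contains the other three, so both new results apply to each of the last two rows.}
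\label{tab:results}
\end{table}

\paragraph{Interval Graphs.}
We compute a $k$-defensive set of size at most $24\,\OPT+1$ in time polynomial in $|V|$. To our knowledge, no constant factor was known for this class. The algorithm cuts the line into cells of small fractional value and selects at most three intervals per cell. If some attack defeats the resulting set, we enlarge that attack and obtain a valid inequality which the fractional point violates. The inequality expresses that a defense must either meet the attack with many defenders or dominate many of its vertices by other means.

\paragraph{Trivially Perfect Graphs.}
We prove $\NP$-completeness and $\APX$-hardness already for trivially perfect graphs, in which any two intervals are nested or disjoint. As a consequence, the problem is also hard in cographs and in permutation graphs. The reason is that a clique of long intervals, one too few to stop all attacks on its own or short by a prescribed amount, confronts the adversary with a knapsack problem. We design this knapsack problem so that its solutions correspond to the uncovered edges of a vertex cover instance.

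\subsection{Further Related Work}

For fixed $k$, the problem is $\NP$-complete in split graphs~\cite{EFP20} and in bipartite graphs~\cite{HPT25}. Henning, Pandey, and Tripathi~\cite{HPT25} also study its approximability, mainly for fixed $k$, and prove $\APX$-hardness in graphs of bounded degree. Trees can be handled in polynomial time~\cite{FP04}. Dereniowski, Gaven\v{c}iak, and Kratochv\'il~\cite{DGK19} use a variant with multiset defenses and an explicit list of attacks to analyze a pursuit game on interval graphs. In our setting that list would be exponentially long. More recent work treats continuous versions~\cite{GJ26} and exact solution by Benders decomposition~\cite{VET26}.

Our inequalities are in the spirit of the knapsack-cover inequalities of Carr, Fleischer, Leung, and Phillips~\cite{CFLP00}. We also use their scheme of either rounding a fractional point or cutting it off, which later proved effective for capacitated facility location~\cite{ASS17}. Cutting a line into pieces of small fractional value, and selecting the intervals that reach farthest from a point, are standard devices in geometric covering. The encoding of the edges of a graph as subset sums of a Sidon sequence is due to Caprara, Carvalho, Lodi, and Woeginger~\cite{CCLW14}, who used it for knapsack interdiction with unary data. Our reduction has to realize such items by unweighted intervals, and to control their cost well enough to preserve an approximation gap.

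\section{Preliminaries}\label{sec:prelim}

For $A\subseteq V$, the closed neighborhood $N[A]$ consists of $A$ and all neighbors of its vertices. We write $N[v]$ for $N[\{v\}]$, $n$ for $|V|$, and $x(Y)$ for $\sum_{v\in Y}x_v$. An attack $A$ \emph{breaks} a set $D$ if $|N[A]\cap D|<|A|$. The following consequence of Hall's theorem is used throughout.

\begin{observation}[\cite{EFP20}]\label{obs:hall}
A set $D$ is $k$-defensive if and only if no attack breaks it.
\end{observation}

In an \emph{interval graph}, the vertices are closed intervals of the real line, and two vertices are adjacent if and only if they intersect. A representation can be found in linear time~\cite{BL76}, and we assume that its $2n$ endpoints are distinct. A graph is \emph{trivially perfect} if it has a representation in which any two intervals are nested or disjoint.

Testing whether a set is $k$-defensive is $\mathsf{coNP}$-complete in general graphs~\cite{EFP20}. In interval graphs a routine dynamic program suffices.

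\begin{lemma}\label{lem:check}
Given an interval graph, an integer $k$, and a set $D$, one can in polynomial time find an attack that breaks $D$ or conclude that $D$ is $k$-defensive.
\end{lemma}

\begin{proof}
A \emph{window} is a segment that starts at a left endpoint and ends at a right endpoint. Consider a sequence of disjoint windows, ordered from left to right. Its \emph{gain} is the number of intervals contained in one of the windows. Its \emph{cost} is the number of defenders meeting at least one of them.

Some attack breaks $D$ if and only if some sequence has $\text{cost}<\min\{k,\text{gain}\}$. Indeed, given a breaking attack, take the connected components of the union of its intervals. Conversely, given such a sequence, attack any $\min\{k,\text{gain}\}$ of the intervals contained in its windows.

Suppose that we append a window $J$ to a sequence that ends at the point $p$. The gain grows by the number of intervals contained in $J$. The cost grows by the number of defenders that meet $J$ and start after $p$. Both increments depend only on $p$ and $J$. We can therefore compute, from left to right, a cheapest sequence for each of the $O(n^2)$ combinations of last endpoint and gain.
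\end{proof}

Finally, we need the ellipsoid method in the following form~\cite[Theorem~6.4.1]{GLS88}. Let $K\subseteq\mathbb{R}^n$ be a polyhedron defined by rational inequalities of encoding length at most $\varphi$ each. Given $n$, $\varphi$, and a separation oracle for $K$, one can find a point of $K$ or conclude that $K=\emptyset$, using time and oracle calls polynomial in $n$ and $\varphi$.

\section{Defensive Domination in Interval Graphs}\label{sec:approx}

This section proves our algorithmic result.

\begin{theorem}\label{thm:approx}
There is a polynomial-time algorithm that, given an interval graph and an integer $k$, computes a $k$-defensive set of size at most $24\,\OPT+1\le 25\,\OPT$.
\end{theorem}

\subsection{Outline and Valid Inequalities}

We guess a bound $\ell$ on the optimum and search for a point that satisfies an exponentially large system of valid inequalities. We never solve the separation problem for this system. Instead, we round each point $x$ proposed by the ellipsoid method to a set $D(x)$ of size at most $24\ell+1$, and we test $D(x)$ with Lemma~\ref{lem:check}. If the test succeeds, we stop. If it fails, the breaking attack leads to a violated inequality.

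Call a tuple $(Z,B,Y,t,w)$ of sets $Z,B,Y\subseteq V$ and integers $t,w\ge0$ \emph{admissible} if
\[
|B|+t<\min\{k,\ |Z|-w\}.
\]
We think of $Z$ as a pool of possible targets that has $w$ vertices to spare. The vertices of $B$ are conceded to the defense, and the adversary can tolerate $t$ further defenders in $Y$. Every admissible tuple gives the inequality
\begin{equation}\label{eq:cut}
\frac{x(Y)}{t+1}\;+\;\frac{1}{w+1}\sum_{v\in V\setminus(B\cup Y)}|N[v]\cap Z|\;x_v\;\ge\;1 .
\end{equation}

\begin{lemma}\label{lem:valid}
The characteristic vector of a $k$-defensive set satisfies~\eqref{eq:cut} for every admissible tuple.
\end{lemma}

\begin{proof}
Suppose that the characteristic vector of a set $D$ violates~\eqref{eq:cut}. Then both terms on the left are smaller than $1$. By integrality, $|D\cap Y|\le t$, and the set $D'=D\setminus(B\cup Y)$ satisfies $\sum_{v\in D'}|N[v]\cap Z|\le w$. Thus $Z\setminus N[D']$ has at least $|Z|-w$ vertices, and we can choose an attack $A\subseteq Z\setminus N[D']$ of size $\min\{k,|Z|-w\}$. All defenders in $N[A]$ belong to $B\cup Y$. Hence $|N[A]\cap D|\le |B|+t<|A|$, and $D$ is not $k$-defensive.
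\end{proof}

For an integer $\ell$, let $K_\ell$ be the polytope of all $x\in[0,1]^V$ with $x(V)\le\ell$ that satisfy~\eqref{eq:cut} for every admissible tuple. Lemma~\ref{lem:valid} shows that $K_\ell\neq\emptyset$ for $\ell\ge\OPT$. The main step is the following lemma.

\begin{lemma}\label{lem:round}
Given an interval graph and a rational $x\in[0,1]^V$ with $x(V)\le\ell$, one can in polynomial time find either a $k$-defensive set of size at most $24\ell+1$, or an admissible tuple for which $x$ violates~\eqref{eq:cut}.
\end{lemma}

\subsection{The Rounding Procedure}\label{sec:rounding}

\paragraph{Defining cells.}
Give each of the two endpoints of an interval $v$ the mass $x_v$. Scan the endpoints from left to right and add up their masses. Whenever an endpoint brings the running sum to $1/3$ or more, \emph{mark} it and reset the sum to $0$. The total mass is at most $2\ell$, so the number $\mu$ of marked points is at most $6\ell$. Let $H$ be the set of intervals that have a marked endpoint. Then $|H|\le\mu$.

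Removing the marked points splits the real line into $\mu+1$ open segments, which we call \emph{cells}. For a cell $C$, let $E(C)$ be the set of intervals with at least one endpoint in $C$. Let $I(C)\subseteq E(C)$ be the set of intervals contained in $C$. The endpoints in a cell have total mass below $1/3$, and therefore
\begin{equation}\label{eq:mass}
x(E(C))<1/3 \qquad\text{for every cell } C.
\end{equation}

\paragraph{Defining guards.}
For each cell $C$ with $E(C)\ne\emptyset$ we select up to three intervals of $E(C)$, the \emph{guards} of $C$. They need not be distinct.
\begin{itemize}
\item[(a)] Among the intervals that start in $C$ and end outside $C$, if there are any, the \emph{right guard} is the one with the largest right endpoint.
\item[(b)] Among the intervals that end in $C$ and start outside $C$, if there are any, the \emph{left guard} is the one with the smallest left endpoint.
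\item[(c)] The \emph{inner guard} is an interval $g\in E(C)$ that maximizes $|N[g]\cap I(C)|$. We put $W(C)=N[g]\cap I(C)$.
\end{itemize}
Let $P$ be the set of all guards, and define $D(x)=H\cup P$. The first cell has no left guard and the last cell has no right guard. Hence
\begin{equation}\label{eq:size}
|D(x)|\le \mu+3(\mu+1)-2\le 24\ell+1 .
\end{equation}

\subsection{From a Breaking Attack to a Violated Inequality}

Fix an attack $A$ that breaks $D(x)$. A cell is \emph{alerted} if one of its guards belongs to $N[A]$, and \emph{quiet} otherwise. Define
\[
t=|N[A]\cap P|,\qquad B=(N[A]\cap H)\setminus P,\qquad Y=\bigcup_{C\text{ alerted}}E(C).
\]
Since $A$ breaks $D(x)$, we have
\begin{equation}\label{eq:break}
|B|+t=|N[A]\cap D(x)|<|A|\le k .
\end{equation}
A guard of $C$ has an endpoint in $C$, so an interval is a guard of at most two cells. Thus at most $2t$ cells are alerted, and~\eqref{eq:mass} gives
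\begin{equation}\label{eq:Y}
x(Y)\le 2t/3 .
\end{equation}
This bounds the first term of~\eqref{eq:cut}. To bound the second, we first show that all remaining contact with the attack takes place inside single quiet cells.

\begin{lemma}\label{lem:quiet}
The following statements hold.
\begin{enumerate}
\item If $C$ is a quiet cell with $E(C)\neq\emptyset$, then every interval of $A$ that meets $C$ is contained in $C$.
\item Every interval of $N[A]\setminus(B\cup Y)$ is contained in a quiet cell.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, suppose that $a\in A$ meets $C$ but is not contained in it. If $a$ has no endpoint in $C$, then $a\supseteq C$, so $a$ meets the inner guard of $C$. Otherwise $a$ has exactly one endpoint in $C$, by symmetry the left one. Then $C$ has a right guard, and both this guard and $a$ contain the right boundary point of $C$. In both cases $C$ is alerted, a contradiction.

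For the second statement, let $v\in N[A]\setminus(B\cup Y)$. A guard that lies in $N[A]$ alerts its cell and thus belongs to $Y$. Hence $v\notin P$, and since $v\notin B$, also $v\notin H$. So the left endpoint of $v$ lies in a cell $C$, and its right endpoint lies in a cell $C'$. Both cells are quiet because $v\notin Y$.

Assume that $C\neq C'$, and let $p$ be a common point of $v$ and some interval of $A$. The right guard of $C$ starts in $C$ and ends no earlier than $v$, so it contains $v\setminus C$. As $C$ is quiet, this guard does not contain $p$, and therefore $p\in C$. The same argument for the left guard of $C'$ gives $p\in C'$. This is impossible, so $C=C'$.
\end{proof}

We now enlarge the attack. Let $\mathcal{C}$ be the family of quiet cells that contain an interval of $A$, and define
\[
W=\bigcup_{C\in\mathcal{C}}W(C),\qquad w=|W|=\sum_{C\in\mathcal{C}}|W(C)|,\qquad Z=A\cup W .
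\]
Every interval of $W$ meets the inner guard of a quiet cell, so $W\cap A=\emptyset$. Consequently $|Z|-w=|A|$, and by~\eqref{eq:break} the tuple $(Z,B,Y,t,w)$ is admissible.

\begin{lemma}\label{lem:cover}
Every $v\in V\setminus(B\cup Y)$ satisfies
\[
|N[v]\cap Z|\;\le\sum_{C\in\mathcal{C}\,:\,v\in E(C)}|W(C)| .
\]
\end{lemma}

\begin{proof}
We claim that for each $z\in N[v]\cap Z$ there is a cell $C\in\mathcal{C}$ with $z\in I(C)$ and $v\in E(C)$.

First let $z\in A$. Then $v\in N[A]$, so $v$ is contained in a quiet cell $C$ by the second part of Lemma~\ref{lem:quiet}. Since $z$ meets $v$, it meets $C$, and the first part gives $z\in I(C)$. In particular $C\in\mathcal{C}$.

Now let $z\in W(C)$ for some $C\in\mathcal{C}$. Then $z\in I(C)$, and $v$ meets $C$. Suppose that $v\notin E(C)$, so that $v\supseteq C$. As $C$ contains an interval of $A$, we get $v\in N[A]$. By the second part of Lemma~\ref{lem:quiet}, $v$ is then contained in a cell. This cell must be $C$, contradicting $v\notin E(C)$. This proves the claim.

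Finally, if $v\in E(C)$, then $|N[v]\cap I(C)|\le|W(C)|$ by the choice of the inner guard. Summing over the cells $C\in\mathcal{C}$ with $v\in E(C)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Compute $D(x)$ and apply Lemma~\ref{lem:check}. If $D(x)$ is $k$-defensive, we are done by~\eqref{eq:size}. Otherwise we obtain a breaking attack $A$ and construct the admissible tuple $(Z,B,Y,t,w)$ as above. Lemma~\ref{lem:cover} and~\eqref{eq:mass} yield
\[
\sum_{v\in V\setminus(B\cup Y)}|N[v]\cap Z|\;x_v\;\le\;\sum_{C\in\mathcal{C}}|W(C)|\cdot x(E(C))\;\le\;\frac{w}{3}.
\]
Together with~\eqref{eq:Y}, this bounds the left-hand side of~\eqref{eq:cut} by
\[
\frac23\cdot\frac{t}{t+1}+\frac13\cdot\frac{w}{w+1}<1 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Admissible tuples have $t,w<n$. After multiplication by $(t+1)(w+1)$, inequality~\eqref{eq:cut} therefore has integer coefficients of size $O(n^2)$.

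For $\ell=1,2,\dots,n$ in this order, we run the ellipsoid method on $K_\ell$. If a query point $x$ violates $x\in[0,1]^V$ or $x(V)\le\ell$, we return a violated constraint. Otherwise we apply Lemma~\ref{lem:round}. If it gives a $k$-defensive set, we output this set and stop. If it gives a violated inequality, we return that inequality.

As long as we do not stop, our answers are those of a correct separation oracle. Each run thus takes polynomial time, and unless we stop it ends with a point of $K_\ell$ or with the conclusion $K_\ell=\emptyset$. If it ends with a point of $K_\ell$, we apply Lemma~\ref{lem:round} to this point. No inequality is violated, so we obtain a $k$-defensive set and stop.

Since $K_{\OPT}\neq\emptyset$, the algorithm stops with some $\ell\le\OPT$. Its output has size at most $24\ell+1\le24\,\OPT+1$.
\end{proof}

\section{Defensive Domination in Trivially Perfect Graphs}\label{sec:hard}

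We next show that the optimum cannot be computed, or approximated arbitrarily well, even for nested intervals.

\begin{theorem}\label{thm:hard}
The decision version of \DD{} is $\NP$-complete in interval graphs and in trivially perfect graphs. In both classes the optimization problem is $\APX$-hard. In particular, there is an $\varepsilon>0$ such that it has no polynomial-time $(1+\varepsilon)$-approximation unless $\Pt=\NP$.
\end{theorem}

We reduce from \textsc{Vertex Cover} in cubic graphs, which is $\NP$-hard and $\APX$-complete~\cite{AK00}. Let $F$ be a cubic graph with vertex set $\{1,\dots,q\}$, and let $\tau$ be the size of a minimum vertex cover. As $F$ has $3q/2$ edges and a vertex covers three of them, $\tau\ge q/2$. Compute greedily a proper coloring of $F$ with colors $\gamma_u\in\{1,2,3,4\}$, and let $\Gamma=\sum_u\gamma_u$. Note that $\Gamma\le4q\le8\tau$.

\subsection{The Construction}

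\paragraph{Defining weights.}
For each vertex $u$ and each edge $uv$ of $F$, put
\[
s_u=u+2qu^2,\qquad a_u=20\,(2s_q+1+s_u),\qquad Q=10\,a_q,\qquad b_{uv}=Q-a_u-a_v-\gamma_u-\gamma_v .
\]
We have $20\le a_u\le a_q$ for all $u$, and $b_{uv}\ge 8a_q-8>Q/2$ for all edges.

\begin{observation}\label{obs:sidon}
If a multiset $M$ of vertices of $F$ satisfies $\sum_{i\in M}a_i=a_u+a_v$, then $M=\{u,v\}$.
\end{observation}

\begin{proof}
Write $z=2s_q+1$. The number $(a_u+a_v)/20$ lies between $2z$ and $2z+2s_q$. If $|M|\le1$, then $\sum_{i\in M}a_i/20\le z+s_q<2z$. If $|M|\ge3$, then this sum is at least $3z>2z+2s_q$. Thus $M=\{i,j\}$ with $s_i+s_j=s_u+s_v$. Reducing modulo $2q$ gives $i+j=u+v$, because both sums lie in $\{2,\dots,2q\}$. It follows that $i^2+j^2=u^2+v^2$, and the two equations determine the pair.
\end{proof}

The remaining parameters are
\begin{align*}
S&=\sum_u a_u+\sum_{uv}b_{uv}, & T&=S+2, & \eta&=2T(\Gamma+q)+4Q+6,\\
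m&=\eta\,(7Q-6), & k&=m+Q+1 .
\end{align*}
All of them are bounded by a polynomial in $q$.

\paragraph{Defining the graph.}
A \emph{block} $\beta$ of weight $c(\beta)$ has exactly $\eta\,(7c(\beta)-1)$ vertices. Some of them form a clique, the \emph{core}. The others are \emph{leaves}: they are pairwise nonadjacent and adjacent to the whole core. A \emph{district} consists of the following blocks.
\begin{itemize}
\item[(a)] For each edge $uv$ of $F$ there is an \emph{edge block} of weight $b_{uv}$, whose core has $b_{uv}$ vertices.
\item[(b)] For each vertex $u$ of $F$ there is a \emph{vertex block} of weight $a_u$, whose core has $a_u$ vertices.
\item[(c)] To the vertex block of $u$ we \emph{attach} $T$ \emph{small blocks} of weight $\gamma_u$, whose cores have $\gamma_u+1$ vertices each. Every vertex of these small blocks is adjacent to the whole core of the vertex block of $u$.
\end{itemize}
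The graph $G$ consists of $m$ disjoint districts and a set $U$ of $m$ further vertices, each adjacent to all other vertices of $G$. There are no other edges. Clearly $G$ has polynomial size.

To see that $G$ is trivially perfect, reserve disjoint segments of the line for all edge blocks and vertex blocks. Inside the segment of a block, reserve disjoint segments for its leaves and for the small blocks attached to it, and treat the small blocks in the same way. Represent each leaf by its segment. Represent the core of a block by a chain of nested intervals slightly larger than the segment of the block. Finally, represent $U$ by a chain of nested intervals that contain everything else.

The idea is as follows. When $U$ is selected, the adversary can afford to meet $Q$ further defenders, and it needs more than $m$ targets. This forces it to use at most five blocks of total weight exactly $Q$, which then describe an edge of $F$. The spare core vertex of a small block allows the defense to spoil this exact sum.

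\subsection{Correctness of the Reduction}

\begin{lemma}\label{lem:complete}
If $F$ has a vertex cover $X$, then $G$ has a $k$-defensive set of size less than $mT(\Gamma+|X|+1)$.
\end{lemma}

\begin{proof}
Let $D$ contain $U$ and the cores of all edge blocks and vertex blocks. From each small block attached to a vertex block of $u$, add the whole core if $u\in X$, and add $\gamma_u$ core vertices otherwise. Then
\[
|D|=m+m\big(S+T(\Gamma+|X|)\big)<mT(\Gamma+|X|+1).
\]
Let $d(\beta)$ be the number of defenders in the core of a block $\beta$. We have $d(\beta)\ge c(\beta)$ for every block.

Suppose that an attack $A$ breaks $D$. Since $F$ has at least two edges, $S>Q$, and hence $|D|\ge k$. A vertex of $U$ is adjacent to all other vertices, so $A\cap U=\emptyset$. Let $J$ consist of the blocks that contain a vertex of $A$, together with every vertex block to which one of these is attached. Write $c(J)$ and $d(J)$ for the sums of $c$ and $d$ over $J$. The set $N[A]$ contains $U$ and the cores of all blocks in $J$. Therefore
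\[
m+d(J)\;\le\;|N[A]\cap D|\;<\;|A|\;\le\;\min\big\{k,\ \eta\,(7c(J)-|J|)\big\}.
\]
The bound by $k$ gives $c(J)\le d(J)\le Q$. The other bound gives $7Q-6<7c(J)-|J|$. Together they imply
\begin{equation}\label{eq:tight}
c(J)=d(J)=Q\qquad\text{and}\qquad |J|\le5 .
\end{equation}

Five blocks that are not edge blocks weigh at most $5a_q<Q$, while two edge blocks weigh more than $Q$. So $J$ contains exactly one edge block, say of the edge $uv$. The other at most four blocks of $J$ have total weight $a_u+a_v+\gamma_u+\gamma_v$. The weights of vertex blocks are multiples of $20$, the small blocks in $J$ weigh at most $16$ in total, and $\gamma_u+\gamma_v<20$. Hence the vertex blocks in $J$ have total weight $a_u+a_v$, and the small blocks in $J$ have total weight $\gamma_u+\gamma_v$.

By Observation~\ref{obs:sidon}, $J$ contains exactly two vertex blocks, one of $u$ and one of $v$, possibly from different districts. This leaves room for at most two small blocks. By the definition of $J$, each is attached to one of these two vertex blocks and so has weight $\gamma_u$ or $\gamma_v$. Since $\gamma_u\ne\gamma_v$, the total $\gamma_u+\gamma_v$ requires one small block attached to each. One of $u$ and $v$ lies in $X$, and the corresponding small block $\beta$ has $d(\beta)=c(\beta)+1$. Thus $d(J)>c(J)$, contradicting~\eqref{eq:tight}.
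\end{proof}

\begin{lemma}\label{lem:sound}
Given a $k$-defensive set $D$ of $G$, one can compute in polynomial time a vertex cover $X$ of $F$ with $mT(\Gamma+|X|)\le|D|$.
\end{lemma}

\begin{proof}
Choose a district with the fewest defenders, and let $\delta\le|D|/m$ be their number. It suffices to find a vertex cover $X$ with $T(\Gamma+|X|)\le\delta$. If $\delta\ge\eta/2$, then $\delta\ge T(\Gamma+q)$, and we take all vertices of $F$. So assume that $\delta<\eta/2$. All blocks below belong to the chosen district.

Let $uv$ be an edge of $F$. Let $\beta_u$ and $\beta_v$ be arbitrary small blocks attached to the vertex blocks of $u$ and $v$, respectively. Consider these two small blocks, the two vertex blocks, and the edge block of $uv$. Their total weight is $Q$. Hence they have $\eta\,(7Q-5)=m+\eta$ vertices, of which $Q+2$ lie in cores. As $\eta/2\ge2Q+3$, the number of their leaves outside $D$ is at least
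\[
m+\eta-(Q+2)-\eta/2\;\ge\;m+Q+1\;=\;k .
\]
Let $A$ consist of $k$ such leaves. Every defender in $N[A]$ lies in $U$ or in one of the five cores. Since $A$ does not break $D$, the five cores contain at least $k-m=Q+1$ defenders. In other words, at most one of their $Q+2$ vertices is missing from $D$.

This has two consequences. First, since every vertex of $F$ has an incident edge, every small block attached to the vertex block of a vertex $u$ contains at least $\gamma_u$ defenders. Second, let $X$ be the set of vertices $u$ such that $D$ contains the whole core of each of the $T$ small blocks attached to the vertex block of $u$. If an edge $uv$ had no endpoint in $X$, we could choose $\beta_u$ and $\beta_v$ so that both miss a core vertex, which we have just excluded. So $X$ is a vertex cover. Counting the defenders in the small blocks gives $\delta\ge T(\Gamma+|X|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
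Membership in $\NP$ follows from Lemma~\ref{lem:check}. Lemmas~\ref{lem:complete} and~\ref{lem:sound} give
\[
mT(\Gamma+\tau)\;\le\;\OPT\;<\;mT(\Gamma+\tau+1).
\]
Thus, for an integer $j$, we have $\tau\le j$ if and only if $\OPT\le mT(\Gamma+j+1)-1$. This proves $\NP$-hardness.

Now fix $\varepsilon>0$, and suppose that we are given a $k$-defensive set of size at most $(1+\varepsilon)\OPT$. Lemma~\ref{lem:sound} turns it into a vertex cover of size at most
\[
(1+\varepsilon)(\Gamma+\tau+1)-\Gamma\;\le\;\tau+1+10\,\varepsilon\tau ,
\]
where we used $\Gamma+\tau+1\le10\tau$. If $q\ge2/\varepsilon$, then $\tau\ge1/\varepsilon$, and this size is at most $(1+11\varepsilon)\tau$. If $q<2/\varepsilon$, we find a minimum vertex cover by enumeration. Hence the construction is a PTAS-reduction from \textsc{Vertex Cover} in cubic graphs.
\end{proof}

Every trivially perfect graph is a cograph, and every cograph is a permutation graph~\cite{BLS99}. Combining Theorems~\ref{thm:approx} and~\ref{thm:hard}, we obtain the following.

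\begin{corollary}
\DD{} is $\APX$-complete in interval graphs and in trivially perfect graphs. It is $\APX$-hard in cographs and in permutation graphs.
\end{corollary}

\section{Conclusion and Future Research}

We have determined the complexity of \DD{} in interval graphs, and its approximability up to the value of the constant. Allowing only one defender per vertex turns a problem that the greedy algorithm solves exactly into an $\APX$-complete one.

The best possible ratio remains open. Our lower bound is only slightly above $1$, and we have not tried to optimize the upper bound of $25$. It would also be useful to have a combinatorial algorithm with a constant guarantee, since ours relies on the ellipsoid method. The rounding selects guards without regard to cost, so the version with vertex weights needs further ideas.

Finally, the inequalities~\eqref{eq:cut} are valid in every graph, and only the rounding and the search for a breaking attack use intervals. We do not know whether they lead to a constant factor in cographs or permutation graphs.

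\end{document}
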